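# A Gadget-Free Hardness Proof for Zero-Sum Markov Games with Networked Separable Interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Park, Zhang and Ozdaglar showed that approximate Markov stationary coarse correlated equilibria (CCE) are PPAD-hard to compute in zero-sum Markov games with networked separable interactions (zero-sum NMGs) whose network contains a triangle or a 3-path. We give a short proof that uses no circuit gadgets and no earlier hardness result for Markov games. We turn the payoff coefficients of a two-action polymatrix game into transition probabilities, and bound its regrets by the gains from two deviations in the resulting Markov game. Applied at every state, this inequality gives hardness for perfect CCE. Averaged over the states, it gives hardness for non-perfect CCE under the PCP for PPAD conjecture. We also determine the fixed networks on which the theorem holds, and give a short proof of the companion result on fictitious play in star networks.

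## 1 Introduction

Nash equilibrium (NE) is hard to compute in general, but network structure can make it tractable. In a zero-sum polymatrix game, one linear program finds an NE for any number of players [1]. Park, Zhang and Ozdaglar [2] carried this model over to Markov games. Their main hardness theorem [2, Theorem 1] says that tractability is then lost for stationary equilibria, even for coarse correlated ones.

Their proof adds dummy players to a two-player turn-based Markov game, so the work is done by the hardness theorem of Daskalakis, Golowich and Zhang [3]. That theorem simulates a circuit gate by gate. Hansen and Nie [4] simplified the simulation, and Farina, Kontogiannis, Panageas and Pollatos [5] carried it out with a single player controlling the transitions. Each of these proofs designs and checks a gadget for every type of gate. This leads to a question: *Can a zero-sum NMG encode a hard normal-form game directly?*

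**Contributions.** First, we show that it can. Our reduction has one state for each player of a polymatrix game, plus an absorbing state. Its analysis consists of a two-term expansion of the value functions and an estimate for a $2\times2$ matrix game. It proves both parts of [2, Theorem 1] at once. The rewards are adapted from [5], and the player who balances the payoffs comes from [2]. The new ingredients are the encoding of payoffs as transition probabilities and the single inequality that replaces the gadget analysis.

Second, we clarify which networks the theorem covers. The 3-path construction of [2] places the *rewards* on a path, and in that sense we prove hardness on every connected graph containing a triangle or a 3-path. If the *transitions* must also respect the graph, as the definition of an NMG requires, then some vertex must be adjacent to all the others. We prove hardness whenever such a vertex exists, and tractability otherwise.

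Finally, we give a short proof of fictitious-play convergence on stars [2, Theorem 2], independent of the hardness proof. Appendix A contains a detailed comparison with earlier work.

**Notation.** We write $c_+=\max\{c,0\}$, and $\mathbf 1(\cdot)$ for an indicator. The expression $x=y\pm\delta$ means $|x-y|\le\delta$, and $\|\cdot\|$ is the maximum norm. A number in $[0,1]$ also denotes the mixed action on $\{0,1\}$ with that mean. Payoff matrices are extended bilinearly to mixed actions. A *3-path* has three edges. A vertex is *universal* if it is adjacent to every other vertex.

## 2 Preliminaries

### 2.1 Markov games

A Markov game has players $1,\dots,n$, finite sets of states and actions, transitions $\mathbb P(s'\mid s,\boldsymbol a)$, rewards $r_i(s,\boldsymbol a)$ and a discount factor $\gamma\in(0,1)$.

**Policy and value function.** A stationary joint policy $\pi$ assigns to each state $s$ a possibly correlated distribution $\pi(s)$ over joint actions. For a function $V$ on states, let
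$$Q_i^V(s,\boldsymbol a)=r_i(s,\boldsymbol a)+\gamma\sum_{s'}\mathbb P(s'\mid s,\boldsymbol a)V(s').$$
The value $V_i^\pi$ is the expected discounted sum of player $i$'s rewards. It solves the Bellman equation $V(s)=\mathbb E_{\pi(s)}Q_i^V(s,\boldsymbol a)$.

**Approximate equilibrium.** Under $(\mu_i,\pi_{-i})$, player $i$ independently follows a stationary policy $\mu_i$, while the others keep their joint marginal. The policy $\pi$ is an $\epsilon$-approximate *Markov perfect stationary CCE* if
$$V_i^{\mu_i,\pi_{-i}}(s)-V_i^\pi(s)\le\epsilon\qquad\text{for all } i,\ \mu_i,\ s.$$
The *non-perfect* notion requires this only in expectation over a given initial distribution of $s$. An NE is a CCE that is a product policy.

### 2.2 Networked separable interactions

**Definition 1** ([2, Definition 1]). A Markov game is an *NMG with network* $\mathcal G$, a connected graph on the players, if for every $V$ and $i$ we can write
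$$Q_i^V(s,\boldsymbol a)=\sum_{j\text{ adjacent to }i}Q_{i,j}^V(s,a_i,a_j).$$
It is *zero-sum* if $\sum_i r_i=0$. We call $\mathcal G$ a *reward network* if the decomposition holds for $V=0$.

Our rewards lie in $[-2,2]$. Shifting them to be non-negative does not change any gain from deviating.

### 2.3 Two-action polymatrix games

Consider a polymatrix game on a vertex set $W$, with actions $\{0,1\}$, degree at most three and edge payoffs in $[0,1]$. For a mixed profile $y\in[0,1]^W$, the regret $\mathrm{reg}_v(y)$ is the most that $v$ can gain by deviating. The only hardness theorem we need concerns these stateless games.

**Fact 1** (Rubinstein [6]). For some constant $\epsilon_0>0$, it is PPAD-hard to find $y$ with $\mathrm{reg}_v(y)\le\epsilon_0$ for all $v$.

**PCP for PPAD conjecture** [7]. For some constants $\epsilon_1,\delta_1>0$, it is PPAD-hard to find $y$ with $\mathrm{reg}_v(y)\le\epsilon_1$ for all but a $\delta_1$ fraction of the vertices.

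This polymatrix form follows from the generalized-circuit form by the reduction proving [7, Theorem 2]. A proof of the conjecture has been announced [8]. We keep it as a hypothesis, as in [2].

Regrets depend only on the advantage of action 1 over action 0, which is an affine function
$$D_v(y)=d_v+\sum_w m_{vw}y_w,\qquad |d_v|+\sum_w|m_{vw}|\le 3+3\cdot2=9.$$
Divide by 9. Assign the positive terms to action 1, and the negative terms, with their signs reversed, to action 0. After rescaling $\epsilon_0$ and $\epsilon_1$, we may thus assume that action $a$ pays vertex $v$
$$u_v(a,y)=c_v(a)+\sum_w p_v(a,w)\,y_w,\qquad c_v,\,p_v\ge0,\qquad c_v(a)+\sum_w p_v(a,w)\le1. \tag{1}$$

## 3 Hardness for Stationary CCE Computation

**Theorem 1.** *For some constant $\epsilon>0$, it is PPAD-hard to compute an $\epsilon$-approximate Markov perfect stationary CCE of a $\frac12$-discounted zero-sum NMG whose network contains a triangle or a 3-path. Under the PCP for PPAD conjecture, the same holds for non-perfect stationary CCE, for some constant $\epsilon>0$.*

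*More precisely, fix any connected graph $\mathcal G$ containing a triangle or a 3-path. Both statements hold for games with reward network $\mathcal G$, a single controller and at most two actions per player. If $\mathcal G$ has a universal vertex, these games can be taken to have network $\mathcal G$.*

The idea is as follows. At state $v$, player 2 chooses a bit with mean $y_v$, and this bit is paid to player 1. The game continues only with small probability, so player 1 values state $v$ at about $y_v$. If her action $a$ leads to $w$ with probability proportional to $p_v(a,w)$, then she is in effect maximizing $u_v(a,y)$. Player 2 is rewarded for copying her, so $y_v$ is nearly a best response to $y$.

**Proof.** Take a game of the form (1). Fix a rational constant $\theta\in(0,\frac12]$, to be chosen at the end, and let $\lambda=\theta^2$.

**The game.** Choose a path $1-2-3$ in $\mathcal G$. If $\mathcal G$ has a universal vertex, let it be vertex 1. This is possible because a triangle or a 3-path has an edge avoiding any given vertex.

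Player 1 chooses $a\in\{0,1\}$, player 2 chooses $b\in\{0,1\}$, and every other player has one action. The states are the elements of $W$ and an absorbing state $\bot$ with zero rewards. From $v\in W$, the game moves to $w\in W$ with probability $2\lambda\,p_v(a,w)$, and otherwise to $\bot$. With
$$h_v(a,b)=c_v(a)+\theta\,\mathbf 1(a\ne b),$$
the rewards at $v$ are
$$r_1=b+\lambda h_v(a,b),\qquad r_2=-\lambda h_v(a,b),\qquad r_3=-b,$$
and zero for the other players. The construction takes polynomial time.

The rewards sum to zero and use only the edges $\{1,2\}$ and $\{2,3\}$. Each $Q_i^V-r_i$ depends on the joint action only through $a$. The game is therefore a zero-sum NMG whose network is $\mathcal G$ with vertex 1 joined to all other vertices. This is $\mathcal G$ itself when vertex 1 is universal.

**Two deviations.** Let $\pi$ be any stationary joint policy. Let $x_v$ and $y_v$ be the means of $a$ and $b$ under $\pi(v)$. Keeping this $y$ fixed, define the $2\times2$ matrix
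$$M_v(a,b)=u_v(a,y)+\theta\,\mathbf 1(a\neq b)$$
and its duality gap
$$\mathrm{gap}_v=\max_a M_v(a,y_v)-\min_b M_v(x_v,b).$$
At each $v$, let $\mu_1$ play an action attaining this maximum, and let $\mu_2$ play one attaining this minimum. Write $g_i(v)=V_i^{\mu_i,\pi_{-i}}(v)-V_i^\pi(v)$ for the resulting gains.

**Claim 1.** $g_1(v)+g_2(v)\ge\lambda\,\mathrm{gap}_v-8\lambda^2$ for every $v\in W$.

*Proof.* We first show that a stationary joint policy $\sigma$ satisfies
$$V_1^\sigma(v)=y_v+\lambda\,\mathbb E_{\sigma(v)}M_v\pm2\lambda^2,\qquad V_2^\sigma(v)=-\lambda\,\mathbb E_{\sigma(v)}h_v\pm2\lambda^2, \tag{2}$$
where the first estimate assumes that $b$ has mean $y_w$ under $\sigma(w)$ for every $w\in W$.

Put $(e,f_v)=(V_1^\sigma-y,\ M_v)$ in the first case, and $(e,f_v)=(V_2^\sigma,\ -h_v)$ in the second. In both cases, the Bellman equation on $W$ reads
$$e(v)=\lambda\,\mathbb E_{\sigma(v)}\Big[f_v(a,b)+\sum_w p_v(a,w)\,e(w)\Big].$$
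Since $|f_v|\le\frac32$ and $\lambda\le\frac14$, we get $\|e\|\le\frac32\lambda+\frac14\|e\|$, so $\|e\|\le2\lambda$. Substituting this bound into the sum gives (2).

Player 1's deviation preserves the law of $b$ at every state, so (2) yields
$$g_1(v)\ge\lambda\Big(\max_aM_v(a,y_v)-\mathbb E_{\pi(v)}M_v\Big)-4\lambda^2.$$
Player 2's deviation preserves the law of $a$, and $M_v-h_v$ depends only on $a$. Hence (2) also yields
$$g_2(v)\ge\lambda\Big(\mathbb E_{\pi(v)}M_v-\min_bM_v(x_v,b)\Big)-4\lambda^2.$$
Adding the two inequalities cancels the correlated term $\mathbb E_{\pi(v)}M_v$. ∎

**Claim 2.** $\mathrm{gap}_v\ge\theta\,(\mathrm{reg}_v(y)-\theta)$ for every $v\in W$.

*Proof.* Let $a^\star$ maximize $u_v(\cdot,y)$, and let $\Delta\in[0,1]$ be its advantage over the other action. If $y_v$ puts probability $q$ on that other action, then $\mathrm{reg}_v(y)=\Delta q$.

If $\Delta\le\theta$, the claim holds because a duality gap is non-negative. If $\Delta>\theta$, then $M_v(a,a^\star)\le u_v(a^\star,y)$ for both values of $a$, and so
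$$\mathrm{gap}_v\ge M_v(a^\star,y_v)-M_v(x_v,a^\star)\ge\theta q\ge\theta\,\mathrm{reg}_v(y).\qquad∎$$

**Conclusion.** Since $\lambda=\theta^2$, the two claims give
$$\boxed{\ \mathrm{reg}_v(y)\le 9\theta+\frac{g_1(v)+g_2(v)}{\theta^3}\quad\text{for every }v\in W.\ } \tag{3}$$
Set $\epsilon=\theta^4/2$.

If $\pi$ is an $\epsilon$-approximate perfect CCE, then (3) bounds every regret by $10\theta$. Choosing $10\theta\le\epsilon_0$ solves the problem in Fact 1.

If $\pi$ is an $\epsilon$-approximate non-perfect CCE for the uniform distribution on $W$, then averaging (3) bounds the mean regret by $10\theta$. Choose $10\theta\le\epsilon_1\delta_1$. By Markov's inequality, at most a $\delta_1$ fraction of the regrets exceed $\epsilon_1$, which solves the problem in the conjecture. ∎

**Remark 1 (Starting from circuits).** The proofs in [4, 5] start from Pure-Circuit, which is PPAD-complete [9]. Starting from polymatrix games conceals no substantial step, as the following standard encoding shows.

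Pure-Circuit asks for node values in $\{0,1,*\}$, where each node is the output of exactly one gate. A NOR gate must output 1 if both inputs are 0, and 0 if some input is 1. A PURIFY gate must copy an input bit to both of its outputs, and at least one of its outputs must always be a bit.

Give the output of a NOR gate with inputs $w,w'$ the advantage $\frac12-y_w-y_{w'}$. Give the outputs of a PURIFY gate with input $w$ the advantages $y_w-\frac13$ and $y_w-\frac23$. Read $y_v\le\frac16$ as 0, $y_v\ge\frac56$ as 1, and anything else as $*$. If all regrets are at most $\frac1{36}$, then an advantage of at least $\frac16$ forces the value 1, and an advantage of at most $-\frac16$ forces the value 0. This enforces both gates, since one of the two PURIFY advantages always has absolute value at least $\frac16$.

The condition on a universal vertex in Theorem 1 cannot be removed unless PPAD has polynomial-time algorithms.

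**Proposition 1.** *If $\mathcal G$ has no universal vertex, then a Markov perfect stationary NE of a zero-sum NMG with network $\mathcal G$ can be computed in polynomial time.*

**Proof.** We repeat an observation from [2, Proposition 1]. If $j$ is not universal, choose $i\neq j$ not adjacent to it. Then no $Q_i^V$ depends on $a_j$. Taking $V$ to be the indicator of $s'$ and subtracting $Q_i^0$ shows that $\mathbb P(s'\mid s,\boldsymbol a)$ does not depend on $a_j$.

Hence no player affects the transitions, and it suffices to play an NE of the stage game at each state. These are zero-sum polymatrix games, whose equilibria can be computed by linear programming [1]. ∎

In particular, Proposition 1 applies to the 3-path itself. The 3-path construction in [2] lets both inner vertices move the state, so the path is only its reward network. Theorem 1 covers that reading for every $\mathcal G$.

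## 4 Fictitious-Play Property

The remaining connected networks are stars, on which value iteration computes stationary equilibria [2]. Consider a star with center 1 and $n\ge3$. By the proof of Proposition 1, only the center affects the transitions.

We recall the dynamics of [2, Algorithm 1]. The players share beliefs $\hat\pi_i(s)$, which are initially uniform. Player $i$ also keeps an estimate $\hat Q_i$, initially any function that decomposes along her edges. Let
$$\hat V_i(s)=\max_{a_i}\hat Q_i(s,a_i,\hat\pi_{-i}(s)).$$
At the $N$-th visit to $s$, each player takes a maximizing action $a_i$. Writing $e_{a_i}$ for its point mass, the players simultaneously update
$$\hat\pi_i(s)\leftarrow(1-\alpha_N)\hat\pi_i(s)+\alpha_Ne_{a_i},\qquad \hat Q_i(s,\cdot)\leftarrow(1-\beta_N)\hat Q_i(s,\cdot)+\beta_NQ_i^{\hat V_i}(s,\cdot).$$
The stepsizes $\alpha_N,\beta_N\in(0,1]$ tend to zero, have divergent sums, and satisfy $\beta_N/\alpha_N\to0$.

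Let $\mathrm{val}\,Q(s)$ be the value of the matrix game $Q(s,\cdot)$ in which the center maximizes and the leaves jointly minimize. Let $Q^\star$ be the unique solution of Shapley's equation $Q^\star=Q_1^{\mathrm{val}\,Q^\star}$ [10].

**Theorem 2.** *On every run that visits all states infinitely often, each limit point of $\hat\pi$ is a Markov perfect stationary NE. Moreover, $\hat Q_1\to Q^\star$ and $\sum_{i\ge2}\hat Q_i\to-Q^\star$. If $\hat\pi$ converges to $\pi$, then each $\hat Q_i$ converges to player $i$'s $Q$-function under $\pi$.*

The proof is in Appendix B.

**Remark 2 (Convergence to a set).** The convergence in [2, Theorem 2] must be understood in this sense, because $\hat\pi$ need not have a limit. Take one state, two leaves with one action each, $a_1\in\{0,1\}$, $r_1=0$ and $r_2=-r_3=a_1$. If $\hat Q_1$ starts at zero, the center is always indifferent. Ties can then be broken so that $\hat\pi_1$ oscillates forever.

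## 5 Concluding Remarks

Both hardness statements for zero-sum NMGs follow from inequality (3). For a fixed connected network, they hold when the network has a universal vertex and is not a star, and the other cases are tractable. We did not optimize $\epsilon$, and our constant is far smaller than the explicit one in [4]. Finding the best constant for zero-sum NMGs is a natural next question.

# Supplementary Materials

## A Related Work

**Complexity of stationary equilibria.** Hardness for turn-based Markov games was proved in [3, 11]. The two-player proof in [3] uses generalized-circuit gadgets, a coloring argument that prevents their rewards from conflicting, and a passage through well-supported equilibria. The simplest earlier proof we know is that of Hansen and Nie [4]. It uses NOT, OR and PURIFY gadgets with auxiliary states on a bipartite circuit, and its theorem concerns perfect equilibria. Our reduction treats all vertices alike, needs no bipartition, and also covers non-perfect equilibria.

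**Comparison with Farina et al. [5].** This is the closest work. It proves perfect and non-perfect hardness for two-player general-sum games with a single controller and discount factor $1/16$, so single-controller hardness itself is not new here. Their controller receives the other player's bit and a small bonus for a mismatch, while the other player is paid for matching. Up to affine rescaling and the term $c_v$, these are our rewards $r_1$ and $r_2$. Bounding a value by its first reward and a small tail also appears in [4, 5].

The proof in [5] implements three gates with tuned absorbing states. It then establishes a copying condition and a forcing condition, separately for the two equilibrium notions. We instead keep one more term of the value function, and that term is the polymatrix payoff. We also make the mismatch payments cancel exactly, so that the two gains add up to a duality gap. This cancellation is the familiar reason that CCE marginals form an NE in zero-sum games [1].

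**Fictitious play.** The two-timescale dynamics originate in [12]. Appendix B combines known ideas. With one controller, the auxiliary games are strategically equivalent to zero-sum games, as observed in [13]. The duality gap decays along best-response paths [14], which arise as limits of the discrete process [15]. The equivalence lets us omit the modified Lyapunov function used in [2].

## B Omitted Details in Section 4

**Lemma 1.** *Let $A_N$ be bounded matrices of a fixed size with $\|A_{N+1}-A_N\|=o(\alpha_N)$. Suppose that the mixed actions $x_N,y_N$ satisfy*
$$x_{N+1}=x_N+\alpha_N(e_{a_N}-x_N),\qquad y_{N+1}=y_N+\alpha_N(e_{b_N}-y_N),$$
*where $a_N$ maximizes $A_N(\cdot,y_N)$ and $b_N$ minimizes $A_N(x_N,\cdot)$, both up to $o(1)$. Then the duality gap of $(x_N,y_N)$ in $A_N$ tends to zero.*

**Proof.** Place step $N$ at time $\sum_{m<N}\alpha_m$ and interpolate linearly. Let $L$ be the limit superior of the gaps, and take time windows of length one ending at steps whose gaps tend to $L$. By the Arzelà–Ascoli theorem, along a subsequence of windows the matrices converge uniformly to a constant matrix $A$, and the mixed actions to Lipschitz paths $x,y$ on $[0,1]$.

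Put $\phi=\max_aA(a,y)$, $\psi=\min_bA(x,b)$ and $g=\phi-\psi$. Then $g(1)=L$ and $g(0)\le L$.

Fix $t\in(0,1)$ at which $x,y,\phi,\psi$ are all differentiable. A row $a$ that is not a maximizer at $t$ is not played near $t$ in late windows, so $\dot x_a=-x_a$. Thus $x+\dot x$ has total mass one and is supported on maximizers. For a maximizer $a$, the function $A(a,y(\cdot))$ touches $\phi$ from below at $t$, so $A(a,\dot y)=\dot\phi$. Therefore
$$\phi+\dot\phi=A(x+\dot x,\ y+\dot y).$$
By symmetry, $\psi+\dot\psi$ equals the same quantity. Hence $\dot g=-g$ almost everywhere, which gives $0\le L=g(0)/e\le L/e$. So $L=0$. ∎

**Proof of Theorem 2.** The estimates remain bounded and decomposable. Their initial values fade because $\sum_N\beta_N=\infty$, and the transitions depend only on $a_1$. Consequently,
$$\hat Q_i(s,\boldsymbol a)=r_i(s,\boldsymbol a)+(\text{a function of }s,\ a_1\text{ and time})+o(1). \tag{4}$$

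Fix $s$. View $\hat Q_1(s,\cdot)$ at the $N$-th visit as a matrix $A_N$ whose columns are joint actions of the leaves. Let $x_N=\hat\pi_1(s)$, and let $y_N$ be the $\alpha$-weighted empirical distribution of the columns, initially uniform. Since $A_N$ is additive across the leaves, only the marginals of $y_N$ matter, and these are the beliefs.

By (4), each leaf maximizes her stage reward against $x_N$ up to $o(1)$. As $r_1=-\sum_{i\ge2}r_i$, the leaves jointly minimize $A_N(x_N,\cdot)$ up to $o(1)$. Also $\|A_{N+1}-A_N\|=O(\beta_N)=o(\alpha_N)$. By Lemma 1, the duality gap tends to zero. Together with (4), this shows that every player's regret vanishes, and we obtain
$$\hat V_1=\mathrm{val}\,\hat Q_1+o(1),\qquad \hat V_i(s)=\hat Q_i(s,\hat\pi(s))+o(1)\quad\text{for all }i. \tag{5}$$

Now suppose that a bounded array $Z$ changes at $s$ only on visits to $s$, and that the $N$-th visit gives
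$$\|Z^{\rm new}(s)\|\le(1-\beta_N)\|Z(s)\|+\beta_N\big(\gamma\|Z\|+o(1)\big).$$
Since $\sum_N\beta_N=\infty$, we get $\limsup\|Z\|\le\gamma\limsup\|Z\|$, so $Z\to0$. By (5), this applies to:

- $Z=\hat Q_1-Q^\star$, because $\mathrm{val}$ is non-expansive;
- $Z=\sum_i\hat Q_i$, because the rewards sum to zero;
- $Z=\hat Q_i-Q_i^{V_i^\pi}$ when $\hat\pi\to\pi$, by the Bellman equation.

Finally, let $\pi$ be any limit point of $\hat\pi$. Each $\pi(s)$ is a saddle point of $Q^\star(s,\cdot)$. Thus $\mathrm{val}\,Q^\star$ solves the center's Bellman optimality equation against $\pi_{-1}$, and $\pi_1$ attains the maximum in it. Since $Q^\star$ equals $-\sum_{i\ge2}r_i$ plus a function of $(s,a_1)$, each leaf maximizes her stage reward. This is a best response because she cannot affect the transitions. Hence $\pi$ is a Markov perfect stationary NE. ∎
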